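\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sm}{\setminus}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\rank}{rank}

\title{Point-hyperplane frameworks and collinear joints:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eftekhari, Jackson, Nixon, Schulze, Tanigawa and Whiteley showed that point-hyperplane frameworks are infinitesimally equivalent to bar-joint frameworks with some joints on a hyperplane. Using a theorem of Jackson and Owen, they went on to characterize the graphs which have an infinitesimally rigid realisation in the plane with a prescribed set of joints collinear.

We give short, self-contained proofs of both results. The equivalence comes from one bilinear identity. The characterization, including the theorem of Jackson and Owen, comes from differentiating a minimal linear dependency and observing that its product with a suitable velocity is again a dependency.
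\end{abstract}

\section{Introduction}

Whether a generic bar-joint framework in the plane is rigid can be read off from its graph, by the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. It is natural to ask what replaces their count when the joints are in special position. Jackson and Jord\'an \cite{JJ} answered this for three collinear joints, and Eftekhari et al.\ \cite{EJNSTW} for any number of joints on one line.

The main theorem of \cite{EJNSTW} transforms a framework of points and hyperplanes in $\R^d$ into a bar-joint framework in which the former hyperplanes are joints on a common hyperplane. Its proof passes through the sphere, following Pogorelov \cite{Pog}, by composing a central projection, a rotation, an inversion and a second projection. The planar characterization is then deduced from the theorem of Jackson and Owen \cite{JO} on point-line frameworks, and most of the difficulty lies in that theorem. Jackson and Owen build a matroid by matroid union and Dilworth truncation, construct independent realisations when every edge joins a point to a line, and reduce to this case by replacing edges with copies of $K_{3,3}$. We know of no other proof in the literature.

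In this paper we prove both the transformation theorem and the characterization from the definitions.
\begin{itemize}
\item In Section~\ref{sec:transfer} we prove the transformation theorem \cite[Theorem 2.3 and Corollary 2.4]{EJNSTW} without the sphere. In homogeneous coordinates all the constraints become one equation, whose invariance is immediate. This is a condensed form of the classical projective argument, see \cite{CW,Izm,NSW}, and we claim no novelty for the idea.

\item In Section~\ref{sec:plane}, where the main simplification lies, we prove the characterization \cite[Theorem 2.5]{EJNSTW}. We use only linear algebra and the product rule. There is no induction, no construction of special realisations and no appeal to matroid theory or to Laman's theorem.
\end{itemize}

The two steps of Section~\ref{sec:plane} have close relatives. Lemma~\ref{lem:rotation} is in substance an instance of Lov\'asz's theorem on generic hyperplane sections \cite{Lov,RW}, which Lov\'asz and Yemini \cite{LY} applied to plane rigidity. Lemma~\ref{lem:translation} is essentially the planar case of Whiteley's theorem on scenes \cite{Wh}. Together they mirror the description of the matroid in \cite{JO}. Differentiation at a generic point is a standard device in the theory of stress matrices, see \cite{Con} and, for a recent use, \cite[Section 3]{Cru}. Our contribution is to prove both steps directly, by multiplying a minimal dependency by velocities.

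Throughout, $G=(V,E)$ is a finite simple graph with a partition $V=V_P\cup V_L$, which splits $E$ into $E_{PP}$, $E_{PL}$ and $E_{LL}$. A {\em point-hyperplane framework} $(G,p,\ell)$ in $\R^d$ has a point $p_i$ for each $i\in V_P$ and a hyperplane $\langle a_j,x\rangle+r_j=0$, with $\|a_j\|=1$, for each $j\in V_L$; we write $\ell_j=(a_j,r_j)$. Its {\em infinitesimal motions} are the solutions $(\dot p,\dot a,\dot r)$ of
\begin{align}
\langle p_i-p_k,\dot p_i-\dot p_k\rangle&=0 &&(ik\in E_{PP}) \label{eq:PP}\\
\langle p_i,\dot a_j\rangle+\langle \dot p_i,a_j\rangle+\dot r_j&=0 &&(ij\in E_{PL},\ j\in V_L) \label{eq:PL}\\
\langle a_j,\dot a_l\rangle+\langle \dot a_j,a_l\rangle&=0 &&(jl\in E_{LL}) \label{eq:LL}\\
\langle a_j,\dot a_j\rangle&=0 &&(j\in V_L). \label{eq:L}
\end{align}
A motion is {\em trivial} if it comes from an infinitesimal isometry, that is,
\begin{equation}\label{eq:trivial}
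\dot p_i=Kp_i+b,\qquad \dot a_j=Ka_j,\qquad \dot r_j=-\langle a_j,b\rangle
\end{equation}
for a skew-symmetric matrix $K$ and some $b\in\R^d$. The framework is {\em infinitesimally rigid} if all its motions are trivial.\footnote{In \cite{EJNSTW} frameworks are assumed to span, and are called infinitesimally rigid if their motions form a space of dimension $\binom{d+1}{2}$. The definitions agree for spanning frameworks, that is, when the vectors $w_i$ of (\ref{eq:hom}) span $\R^{d+1}$, since the trivial motions then have this dimension. All the transformations and perturbations below preserve spanning.} A {\em bar-joint framework} is the case $V_L=\emptyset$.

\section{Rigidity preserving transformations}\label{sec:transfer}

In this section we write the system (\ref{eq:PP})--(\ref{eq:L}) in a form which does not distinguish points from hyperplanes. We denote the last standard basis vector of $\R^{d+1}$ by $\be$.

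\subsection{Homogeneous coordinates}

For $w:V\to\R^{d+1}$, a {\em motion} of $(G,w)$ is a map $m:V\to\R^{d+1}$ with
\begin{equation}\label{eq:one}
\langle w_i,m_j\rangle+\langle w_j,m_i\rangle=0\qquad(ij\in E\mbox{ or }i=j).
\end{equation}
The maps $m_i=Sw_i$ with $S$ skew-symmetric are motions, and we call them {\em trivial}. We say that $(G,w)$ is {\em rigid} if it has no other motions.

\begin{lemma}\label{lem:inv}
{\rm (a)} Let $w_i'=\lambda_iTw_i$, where $T$ is an invertible matrix and the $\lambda_i$ are nonzero scalars. Then $m_i'=\lambda_iT^{-\top}m_i$ defines an isomorphism from the motions of $(G,w)$ to those of $(G,w')$, under which trivial motions correspond.

{\rm (b)} The set of all $w$ for which $(G,w)$ is rigid is open.
\end{lemma}

\begin{proof}
(a) We have $\langle w_i',m_j'\rangle=\lambda_i\lambda_j\langle w_i,m_j\rangle$. Also $m_i=Sw_i$ if and only if $m_i'=T^{-\top}ST^{-1}w_i'$, and $S\mapsto T^{-\top}ST^{-1}$ permutes the skew-symmetric matrices.

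(b) The motions form the kernel, and the trivial motions the image, of linear maps depending continuously on $w$. A small perturbation can neither raise the dimension of the kernel nor lower that of the image.
\end{proof}

\subsection{Point-hyperplane frameworks and bar-joint frameworks}

Given a point-hyperplane framework, put
\begin{equation}\label{eq:hom}
\begin{aligned}
w_i&=(p_i,1), & m_i&=(\dot p_i,-\langle p_i,\dot p_i\rangle) &&\quad(i\in V_P),\\
w_j&=(a_j,0), & m_j&=(\dot a_j,\dot r_j) &&\quad(j\in V_L).
\end{aligned}
\end{equation}
At a vertex $i\in V_P$, equation (\ref{eq:one}) says exactly that $m_i$ has the displayed form, and at a vertex of $V_L$ it is (\ref{eq:L}). On the three kinds of edges it is the negative of (\ref{eq:PP}), and (\ref{eq:PL}), and (\ref{eq:LL}). The trivial motion (\ref{eq:trivial}) corresponds to $S=\left(\begin{smallmatrix}K&b\\-b^\top&0\end{smallmatrix}\right)$, and every skew-symmetric $S$ has this form. Hence (\ref{eq:hom}) identifies the motions, and the trivial motions, of $(G,p,\ell)$ with those of $(G,w)$. This gives the main theorem of \cite{EJNSTW}.

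\begin{theorem}\label{thm:transfer}
Let $(G,p,\ell)$ be a point-hyperplane framework in $\R^d$, let $w$ be as in (\ref{eq:hom}), and let $T$ be an invertible matrix with $\langle Tw_i,\be\rangle\neq0$ for all $i\in V$. Define a bar-joint framework $(G,q)$ in $\R^d$ by
\[
(q_i,1)=Tw_i/\langle Tw_i,\be\rangle\qquad(i\in V).
\]
Then $q(V_L)$ lies on a hyperplane, the two frameworks have isomorphic spaces of infinitesimal motions, and one is infinitesimally rigid if and only if the other is.
\end{theorem}

\begin{proof}
Every $q_j$ with $j\in V_L$ satisfies the nontrivial affine equation $\langle T^{-1}(q_j,1),\be\rangle=0$. For the rest, apply (\ref{eq:hom}) to both frameworks and use Lemma~\ref{lem:inv}(a).
\end{proof}

The projections and the inversion used in \cite[Theorem 2.3]{EJNSTW} only rescale each vector. That theorem is therefore the case in which $T$ is the orthogonal matrix of the rotation used there.

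\begin{corollary}\label{cor:transfer}
Let $X\subseteq V$. Then $G$ has an infinitesimally rigid bar-joint realisation in $\R^d$ with the joints of $X$ on a hyperplane if and only if it has an infinitesimally rigid point-hyperplane realisation in $\R^d$ with $V_L=X$.
\end{corollary}

\begin{proof}
Given the point-hyperplane realisation, apply Theorem~\ref{thm:transfer} with any invertible $T$ whose last row is orthogonal to none of the $w_i$.

Conversely, let $(G,q)$ be infinitesimally rigid with $q(X)$ on a hyperplane $H$. By Lemma~\ref{lem:inv}(b) we may move all other joints off $H$. Choose an invertible $T$ which maps the span of $H\times\{1\}$ onto $\R^d\times\{0\}$. Then $T(q_i,1)$ is a nonzero multiple of some $(a_i,0)$ with $\|a_i\|=1$ if $i\in X$, and of some $(p_i,1)$ otherwise. Take $r_i=0$ for $i\in X$ and apply Lemma~\ref{lem:inv}(a).
\end{proof}

\section{Combinatorial characterization in the plane}\label{sec:plane}

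We now take $d=2$. For $A\subseteq E$, let $V_P(A)$ and $V_L(A)$ be the sets of vertices of $V_P$ and $V_L$ incident with $A$, and let $\nu_P(A)$ and $\nu_L(A)$ be their sizes. Put
\[
f(A)=2\nu_P(A)+\nu_L(A)-2.
\]
The following is \cite[Theorem 2.5]{EJNSTW}. The equivalence of (b) and (c) is due to Jackson and Owen \cite{JO}.

\begin{theorem}\label{thm:plane}
Let $G=(V,E)$ be a graph with $|V|\geq2$, let $X\subseteq V$, and put $V_L=X$ and $V_P=V\sm X$. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ has an infinitesimally rigid bar-joint realisation in $\R^2$ with the joints of $X$ collinear.
\item[(b)] $G$ has an infinitesimally rigid point-line realisation in $\R^2$ with points $V_P$ and lines $V_L$.
\item[(c)] There is a set $E'\subseteq E$ of size $2|V|-3$ such that
\[
|A|\leq\sum_{t=1}^s f(A_t)+\nu_L(A)-1
\]
for every nonempty $A\subseteq E'$ and every partition $\{A_1,\dots,A_s\}$ of $A$.
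\end{itemize}
\end{theorem}

We set up the matrix in Section~\ref{sub:matrix}, give two tools in Section~\ref{sub:tools}, and prove the theorem in Section~\ref{sub:proof}.

\subsection{The rigidity matrix}\label{sub:matrix}

The identification (\ref{eq:hom}) does not use $\|a_j\|=1$, so by Lemma~\ref{lem:inv}(a) we may allow normals of any nonzero length. Call $(p,a)$ {\em generic} if its coordinates are algebraically independent over $\Q$. By Lemma~\ref{lem:inv}(b), statement (b) holds if and only if some generic $(p,a)$ is infinitesimally rigid. Fix any generic $(p,a)$. At least two of the $w_i$ are linearly independent, and a nonzero skew-symmetric $3\times3$ matrix has a one-dimensional kernel. Hence the trivial motions form a space of dimension three.

Let $x^\perp$ be the rotation of $x\in\R^2$ through $\pi/2$. Equation (\ref{eq:L}) says that $\dot a_j=\theta_ja_j^\perp$ for a scalar $\theta_j$, and (\ref{eq:LL}) then becomes $(\theta_j-\theta_l)\langle a_j^\perp,a_l\rangle=0$. So the motions are the vectors $u=(\dot p,\dot r,\theta)\in\R^{2|V|}$ in the kernel of the matrix $R$ with rows
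\begin{align*}
R_{ik}u&=\langle p_i-p_k,\dot p_i-\dot p_k\rangle &&(ik\in E_{PP})\\
R_{ij}u&=\langle a_j,\dot p_i\rangle+\dot r_j+\theta_j\langle p_i,a_j^\perp\rangle &&(ij\in E_{PL},\ j\in V_L)\\
R_{jl}u&=\theta_j-\theta_l &&(jl\in E_{LL}).
\end{align*}
The framework is infinitesimally rigid if and only if $R$ has $2|V|-3$ independent rows. We write $R_A$ for the submatrix with rows $A\subseteq E$, and call $A$ {\em independent} if these rows are.

A vector $u\in\ker R_A$ gives each edge $e\in A$ an {\em angular velocity} $c_e$, which is linear in $u$. For $e=ik\in E_{PP}$ it is defined by
\[
\dot p_i-\dot p_k=c_e(p_i-p_k)^\perp.
\]
If $e$ has an end $j\in V_L$ we put $c_e=\theta_j$; for $e\in E_{LL}$ the two ends give the same value.

Let $N(A)$ be the space of those $u\in\ker R_A$ for which every $c_e$ is zero. It is cut out by the equations $\theta_j=0$ for $j\in V_L(A)$, together with
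\begin{equation}\label{eq:T}
\dot p_i=\dot p_k\quad(ik\in A\cap E_{PP}),\qquad
\langle a_j,\dot p_i\rangle+\dot r_j=0\quad(ij\in A\cap E_{PL}).
\end{equation}
Let $g(A)$ be the rank of the system (\ref{eq:T}). Then $N(A)$ has codimension $g(A)+\nu_L(A)$ in $\R^{2|V|}$.

\subsection{Linear algebra preliminaries}\label{sub:tools}

A {\em dependency} of a matrix $B$ is a vector $\omega$ with $\omega^\top B=0$. It is {\em minimal} if it is nonzero and has inclusion-minimal support among the nonzero dependencies.

\begin{lemma}\label{lem:tools}
Let $\omega$ be a dependency of a real matrix $B$.

{\rm (a)} If $\omega$ is minimal and $(c_e\omega_e)_e$ is also a dependency, then $c_e$ is constant on the support of $\omega$.

{\rm (b)} Suppose $B$ is the value at a generic point $z^0$ of a matrix $B(z)$ with entries in $\Q[z_1,\dots,z_n]$, and $Bu=0$. Then, with $\omega$ and $u$ held fixed, all first partial derivatives of $\omega^\top B(z)u$ vanish at $z^0$.
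\end{lemma}

\begin{proof}
(a) For $e'$ in the support, the dependency $((c_e-c_{e'})\omega_e)_e$ has smaller support, so it is zero.

(b) A minor which vanishes at $z^0$ vanishes identically, so $B(z)$ has constant rank near $z^0$. By Cramer's rule, $u$ extends to a smooth local solution of $B(z)u(z)=0$. Differentiating at $z^0$ gives $(\partial B)u+B\,\partial u=0$. Now multiply by $\omega^\top$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}\label{sub:proof}

We first show that a minimal dependent set of edges can only turn as a whole.

\begin{lemma}\label{lem:rotation}
For every nonempty $A\subseteq E$ we have $\rank R_A\leq g(A)+\nu_L(A)-1$. Equality holds if $A$ is a minimal dependent set.
\end{lemma}

\begin{proof}
The rotation $u^*$ given by $\dot p_i=p_i^\perp$, $\dot r_j=0$, $\theta_j=1$ lies in $\ker R_A$ and has all angular velocities equal to one. Hence $\ker R_A\supseteq N(A)\oplus\R u^*$, which is the inequality.

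Let $A$ be minimal dependent, so that $R_A$ has a minimal dependency $\omega$ with support $A$. Take $u\in\ker R_A$, with angular velocities $c_e$. We claim that $(c_e\omega_e)$ is a dependency, that is, that $\sum_{e\in A}c_e\omega_eR_e$ vanishes in every column.

Only the edges at $j\in V_L$ have entries in the two columns of $j$, and they all have $c_e=\theta_j$. So the claim holds in these columns because $\omega$ is a dependency. For $i\in V_P$, differentiate $\omega^\top R_Au$ with respect to $p_i$. With $k$ and $j$ running over the neighbours of $i$ along $A$ in $V_P$ and $V_L$, Lemma~\ref{lem:tools}(b) gives
\begin{align*}
0&=\sum_k\omega_{ik}(\dot p_i-\dot p_k)+\sum_j\omega_{ij}\theta_ja_j^\perp\\
&=\Big(\sum_kc_{ik}\omega_{ik}(p_i-p_k)+\sum_jc_{ij}\omega_{ij}a_j\Big)^{\perp}.
\end{align*}
This is the claim in the two columns of $i$.

By Lemma~\ref{lem:tools}(a), all the $c_e$ have a common value $c$, and so $u-cu^*\in N(A)$. Thus $\ker R_A=N(A)\oplus\R u^*$.
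\end{proof}

The same argument, with linear velocities in place of angular ones, determines $g$.

\begin{lemma}\label{lem:translation}
For every nonempty $A\subseteq E$ we have $g(A)=\min\sum_tf(A_t)$, where the minimum is over all partitions $\{A_t\}$ of $A$.
\end{lemma}

\begin{proof}
Let $F\subseteq E$ be nonempty. If $F\subseteq E_{LL}$ then $g(F)=0\leq f(F)$. Otherwise the system (\ref{eq:T}) for $F$, in its $2\nu_P(F)+\nu_L(F)$ unknowns, has the two-dimensional space of solutions $\dot p_i=b$, $\dot r_j=-\langle a_j,b\rangle$. So again $g(F)\leq f(F)$. Hence $g(A)\leq\sum_tg(A_t)\leq\sum_tf(A_t)$ for every partition.

To find a partition giving equality, call $i,k\in V_P(A)$ equivalent if $\dot p_i=\dot p_k$ in every solution of (\ref{eq:T}). Let $P_1,\dots,P_s$ be the classes, and let $A_t$ consist of the edges of $A$ with an end in $P_t$. An edge of $A\cap E_{PP}$ has both ends in one class, so the sets $A_t$ partition $A\sm E_{LL}$, and $V_P(A_t)=P_t$. Make each edge of $A\cap E_{LL}$ a part by itself; these parts have $f=0$.

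Let $b_t$ be the velocity of one chosen vertex of $P_t$. The system (\ref{eq:T}) is equivalent to the $\sum_t(2|P_t|-2)$ scalar equations which give the other vertices of each $P_t$ the velocity $b_t$, together with the $\sum_t\nu_L(A_t)$ equations
\begin{equation}\label{eq:C}
\langle a_j,b_t\rangle+\dot r_j=0\qquad(1\leq t\leq s,\ j\in V_L(A_t)).
\end{equation}
Each equation of the first kind has an unknown which occurs in no other equation. So $g(A)=\sum_tf(A_t)$ will follow once we show that the equations (\ref{eq:C}) are independent.

Suppose that they have a minimal dependency $(\omega_{tj})$. Being a dependency means that
\begin{equation}\label{eq:dep}
\sum_j\omega_{tj}a_j=0\ \mbox{ for each }t,\qquad \sum_t\omega_{tj}=0\ \mbox{ for each }j.
\end{equation}
Let $(b,\dot r)$ be any solution of (\ref{eq:C}). Applying Lemma~\ref{lem:tools}(b) to the matrix of (\ref{eq:C}) and differentiating with respect to $a_j$, we obtain $\sum_t\omega_{tj}b_t=0$ for each $j$. Hence, if $\beta_t$ denotes either coordinate of $b_t$, then $(\beta_t\omega_{tj})$ also satisfies (\ref{eq:dep}). By Lemma~\ref{lem:tools}(a), $b_t$ is the same for all $t$ which occur in the support of $\omega$. At least two values of $t$ occur, by the second equation of (\ref{eq:dep}). So two distinct classes have the same velocity in every solution, contrary to their definition.
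\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Statements (a) and (b) are equivalent by Corollary~\ref{cor:transfer}. Let $(p,a)$ be generic and let $E'\subseteq E$. If $E'$ is independent, then Lemma~\ref{lem:rotation} gives
\begin{equation}\label{eq:count}
|A|\leq g(A)+\nu_L(A)-1\qquad(\emptyset\neq A\subseteq E').
\end{equation}
If $E'$ is dependent, then a minimal dependent $A\subseteq E'$ has $|A|-1=\rank R_A=g(A)+\nu_L(A)-1$ by the same lemma, so (\ref{eq:count}) fails. By Lemma~\ref{lem:translation}, condition (\ref{eq:count}) is the system of inequalities in (c). Thus, for every generic $(p,a)$, statement (c) holds if and only if $R$ has $2|V|-3$ independent rows. By Section~\ref{sub:matrix}, this proves that (b) and (c) are equivalent.
\end{proof}

The proof also shows where the partitions in (c) come from. Consider the graph in \cite[Figure 3]{EJNSTW}, with lines $v_1,v_2,v_3$ and points $u_1,\dots,u_4$. Its eleven edges are $u_1u_2$, $u_3u_4$ and $v_1v_3$, the four edges from $\{u_1,u_2\}$ to $\{v_1,v_2\}$, and the four from $\{u_3,u_4\}$ to $\{v_2,v_3\}$. When no edge turns, the two bars can still slide past each other in the direction of $v_2$. The classes are therefore $\{u_1,u_2\}$ and $\{u_3,u_4\}$. This gives $g(E)=4+4+0$ and $\rank R\leq10<2|V|-3$, so the graph has no infinitesimally rigid realisation with $v_1,v_2,v_3$ collinear.

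\section{Further remarks and open problems}

When $X=\emptyset$, the one-part partition in Theorem~\ref{thm:plane}(c) gives $|A|\leq2\nu_P(A)-3$, and the other inequalities follow by adding these over the parts. So Section~\ref{sec:plane} includes a proof of the theorem of Pollaczek-Geiringer and Laman.

In Lemma~\ref{lem:rotation} we differentiated only with respect to the points, and Lemma~\ref{lem:tools}(b) holds with any subfield of $\R$ in place of $\Q$. Hence (\ref{eq:count}) still characterizes independence when the normals are arbitrary pairwise nonparallel vectors and $p$ is generic over $\Q(a)$, with $g$ the rank of (\ref{eq:T}) for these normals. To handle prescribed positions of the collinear joints it thus remains to understand $g$ for special normals. This is the problem on $2$-scenes raised in \cite[Section 5]{EJNSTW}, and Lemma~\ref{lem:translation} does not address it.

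Finally, Section~\ref{sec:plane} relies on the angular velocity of an edge being a single number, so it gives no characterization for $d\geq3$.

\end{document}
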